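\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Sharp bounds for the strong chromatic index\\ of chordless graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong chromatic index $\chi'_s(G)$ is the least number of induced matchings into which the edges of a graph $G$ can be partitioned. A graph is \emph{chordless} if all its cycles are induced. Basavaraju and Francis proved that $\chi'_s(G)\leq 3\Delta$ for chordless graphs of maximum degree $\Delta$, and asked whether $2\Delta+O(1)$ colours suffice when $G$ is also 2-connected. We prove that $\chi'_s(G)\leq 3\Delta-2$ for every chordless graph with $\Delta\geq 3$, and that the same bound holds for list colouring. The bound is attained for every $\Delta\geq 3$. We also answer their question in the negative and find the correct leading term: the largest strong chromatic index of a 2-connected chordless graph of maximum degree $\Delta$ lies between $\frac52\Delta-2$ and $\frac52\Delta+O(\sqrt{\Delta\ln\Delta})$.
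\end{abstract}

\section{Introduction}

Two edges of a graph \emph{conflict} if they share an end or are joined by an edge. A \emph{strong edge colouring} gives different colours to conflicting edges, and the \emph{strong chromatic index} $\chi'_s(G)$ is the least number of colours in such a colouring of $G$. Its list version $\chi'_{s,\ell}(G)$ is the least $k$ such that a strong edge colouring can be chosen from any lists of $k$ colours assigned to the edges. The study of strong edge colourings goes back to Fouquet and Jolivet~\cite{FJ}. Erd\H{o}s and Ne\v set\v ril conjectured that $\frac54\Delta^2$ colours suffice for all graphs of maximum degree $\Delta$; a proof for large $\Delta$ is announced in~\cite{EN}.

Sparse graphs need far fewer colours. Faudree, Gy\'arf\'as, Schelp and Tuza~\cite{Faudree} asked for a bound linear in $\Delta$ when every cycle length is divisible by four. Such graphs are \emph{chordless}, meaning that each of their cycles is induced. For chordless graphs, Chang and Narayanan~\cite{CN} gave the bound $8\Delta-6$, and D\k{e}bski, Grytczuk and \'Sleszy\'nska-Nowak~\cite{DGS} gave $4\Delta-3$, also for lists. Wang~\cite{Wang} reported a gap in these two arguments, and obtained the list bound $4\Delta-3$ when the vertices of degree at least three induce a forest. The best bound known to us for chordless graphs is $\chi'_s(G)\leq3\Delta$, due to Basavaraju and Francis~\cite{BF}, who also found examples that need $3\Delta-2$ colours. Wang, Wang and Wang~\cite{WWW} proved $\chi'_s(G)\leq3\Delta-2$ for $K_4$-minor-free graphs with $\Delta\geq3$, but chordless graphs can have arbitrarily large clique minors. We close the gap left in~\cite{BF}, and do so for list colouring as well.

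\begin{theorem}\label{thm:main}
Let $\Delta\geq3$. Every chordless graph $G$ of maximum degree at most $\Delta$ satisfies $\chi'_s(G)\leq\chi'_{s,\ell}(G)\leq3\Delta-2$.
\end{theorem}

The bound is attained for every $\Delta\geq 3$, and the 5-cycle shows that it fails for $\Delta=2$.

The extremal examples have a cutvertex. The 2-connected chordless graphs are the minimally 2-connected graphs~\cite{Dirac,Plummer}, and Basavaraju and Francis asked whether these satisfy $\chi'_s(G)\leq2\Delta+c$ for some constant $c$. They do not, and the correct coefficient of $\Delta$ is $5/2$.

\begin{theorem}\label{thm:two}
Every minimally 2-connected graph $G$ of maximum degree $\Delta\geq3$ satisfies
\[
\chi'_s(G)\leq\tfrac52\Delta+O\bigl(\sqrt{\Delta\ln\Delta}\bigr).
\]
For every $\Delta\geq3$, some such graph has $\chi'_s(G)\geq\lceil5\Delta/2\rceil-2$.
\end{theorem}

Both proofs use Lemma~\ref{lem:lobe}, a variant of the decomposition of chordless graphs by L\'ev\^eque, Maffray and Trotignon~\cite{LMT} and of its extremal form by Machado, de Figueiredo and Trotignon~\cite{MFT}. The proof of Theorem~\ref{thm:two} also borrows from~\cite{Faudree,BF} the idea of dividing the edges into classes with separate palettes. In~\cite{BF} the classes are matchings, with three colours each. Ours have maximum degree two and five colours each, and they are chosen afresh at each step of the decomposition.

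\section{Preliminaries}

All graphs are finite and simple, and multigraphs have no loops. We call a multigraph \emph{2-connected} if it is connected, has at least two vertices and has no cutvertex. For a set $X$, we write $X+y$ and $X-y$ for $X\cup\{y\}$ and $X\setminus\{y\}$. Besides the theorems of Menger and Hall, we use the following results.

\begin{proposition}[\cite{Borodin,ERT}]\label{pro:degree}
A 2-connected graph that is neither complete nor an odd cycle has a proper vertex colouring from any lists $L(v)$ with $|L(v)|\geq d(v)$ for all $v$.
\end{proposition}

\begin{proposition}[\cite{Petersen}]\label{pro:petersen}
The edges of a multigraph of maximum degree at most $2n$ can be partitioned into $n$ spanning subgraphs of maximum degree at most two.
\end{proposition}

\begin{proposition}[Hoeffding~\cite{Hoeffding}; Local Lemma~\cite{EL}]\label{pro:prob}
\textup{(i)} A sum of at most $n$ independent random variables with values in $[0,2]$ differs from its mean by more than $\lambda$ with probability at most $2\exp(-\lambda^2/(2n))$.

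\textup{(ii)} Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d\geq1$ of the others. If $4pd\leq1$, then with positive probability none of them occurs.
\end{proposition}

\head{Linked graphs.}
A \emph{linked graph} is a multigraph $H$ whose edges are divided into \emph{solid edges} and \emph{links}, with no two solid edges parallel. A link stands for a part of a graph that has been removed. We call $H$ \emph{chordless} if there is no solid edge $e=uv$ for which $H-e$ contains two internally disjoint $u$--$v$ paths. A chordless graph with all its edges declared solid is an example. A \emph{joint} is a vertex incident with exactly two edges, both solid.

\begin{observation}\label{obs:replace}
A chordless linked graph stays chordless when vertices or edges are deleted, and when a path whose inner vertices have degree two is replaced by a link between its ends.
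\end{observation}

We shall give all vertices the same number of \emph{slots}. Each edge occupies one slot at each of its ends, and no slot is occupied twice. Unoccupied slots are \emph{idle}; deleting an edge makes its slots idle. A \emph{colouring} assigns colours to all the slots, with different colours on the slots of any one vertex. Let $S(v)$ be the set of colours at $v$, and let $c_v(e)$ be the colour of the slot that $e$ occupies at $v$. For an edge $e=vw$, we call $c_w(e)$ its \emph{far colour} as seen from $v$. Our two basic requirements are these.
\begin{itemize}
\item[(C1)] For a solid edge $e=uv$: $c_u(e)=c_v(e)$ and $S(u)\cap S(v)=\{c_u(e)\}$.
\item[(C2)] For a link $e=uv$: $c_u(e)\notin S(v)$ and $c_v(e)\notin S(u)$.
\end{itemize}
If all edges are solid, a colouring that satisfies (C1) gives a strong edge colouring.

\head{Lobes.}
A \emph{lobe} of $H$ is a pair $(X,b)$, with $X\subseteq V(H)$ and $b\in V(H)\setminus X$, such that exactly one edge joins $X$ to $V(H)\setminus(X+b)$, and this edge is solid. We call this edge the \emph{stem}, and write it as $xa$ with $x\in X$. The lobe is \emph{bare} if no other solid edge has an end in $X$. The routine proof of the next proposition is in the appendix.

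\begin{proposition}\label{pro:split}
Let $H$ be a 2-connected chordless linked graph with at least three vertices.
\begin{enumerate}
\item[(i)] A solid edge $e$ is parallel to no other edge, and there is a vertex $w$ such that $H-e-w$ has exactly two components, each containing one end of $e$.
\item[(ii)] Let $(X,b)$ be a lobe with stem $xa$. Then $H[X+b]$ with a new link $xb$, and $H-X$ with a new link $ab$, are both 2-connected and chordless.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:lobe}
Let $H$ be a 2-connected chordless linked graph with at least three vertices and at least one solid edge. Let $r\in V(H)$, and suppose that no vertex other than $r$ is a joint. Then $H$ has a bare lobe $(X,b)$ with $r\notin X$.
\end{lemma}
\begin{proof}
Each of the two components in Proposition~\ref{pro:split}(i) forms a lobe with $w$, and one of them avoids $r$. Choose a lobe $(X,b)$ with $r\notin X$ and $|X|$ minimum, and let $xa$ be its stem. Suppose that another solid edge $e$ has an end in $X$. If $X=\{x\}$, then $e=xb$. As $e$ has no parallel edge, $x$ is a joint, a contradiction.

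So $|X|\geq2$. Let $H'$ be $H[X+b]$ with a new link $xb$. By Proposition~\ref{pro:split}, there is a vertex $w$ such that $H'-e-w$ has exactly two components. Because of the new link, one of them contains neither $x$ nor $b$. Its vertex set $X'$ lies in $X-x$, and $(X',w)$ is a lobe of $H$ with stem $e$. This contradicts the choice of $X$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

In this section every vertex has $\Delta\geq3$ slots, and links are either \emph{ordinary} or \emph{weak}. Condition (C2) is imposed only on ordinary links. A weak link $e=uv$ comes with a family $R_e$ of ordered pairs of sets of colours, in which each coordinate determines the other. For such a link we require only the following.
\begin{itemize}
\item[(C3)] $\bigl(S(u)-c_u(e),\,S(v)-c_v(e)\bigr)\notin R_e$.
\end{itemize}

\begin{observation}\label{obs:weak}
Let $e=uv$ be a weak link. Suppose that $u$ is coloured and that the slots of $v$ are being coloured one at a time. To ensure (C3) for $e$, it suffices to forbid one colour on the last slot of $v$ that is not the slot of $e$.
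\end{observation}

Theorem~\ref{thm:main} is the special case of the following statement in which there are no links. (Idle slots may be given arbitrary lists.)

\begin{theorem}\label{thm:list}
Let $H$ be a chordless linked graph in which every slot has a list of $3\Delta-2$ colours, the two slots of each solid edge having the same list. Then $H$ has a colouring from these lists that satisfies \textup{(C1)--(C3)}.
\end{theorem}
\begin{proof}
Let $H$ be a counterexample with the fewest vertices. The smaller linked graphs used below are chordless by Observation~\ref{obs:replace}, so they can be coloured. A new link always occupies the slots vacated by the two ends of the path it replaces.

\begin{claim}\label{clm:one}
A vertex $v$ with no solid edge has $\Delta$ ordinary links, and they go to $\Delta$ different vertices.
\end{claim}
Colour $H-v$. Let $v$ have $d$ ordinary links. We colour their slots first. The $j$th of these must avoid the $\Delta$ colours at the other end of its link, the far colours of the other $d-1$ ordinary links, and $j-1$ earlier colours.

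If $d\leq\Delta-1$, this excludes at most $3\Delta-4$ colours. Observation~\ref{obs:weak} excludes at most one more, since it affects such a slot only when just one slot follows it. Each of the remaining slots must avoid $d$ far colours, at most $\Delta-1$ colours at $v$, and at most $\Delta-d$ colours for the weak links. This is at most $2\Delta-1$ colours in all, so the colouring extends.

If $d=\Delta$, at most $3\Delta-3$ colours are excluded for $j<\Delta$. If two links are parallel, put one of them last. The far colour of the other is then among the $\Delta$ colours already counted, so the same bound holds for $j=\Delta$. This proves the claim.

\begin{claim}\label{clm:two}
No two vertices without solid edges are adjacent.
\end{claim}
Let $v,w$ be two such vertices. By Claim~\ref{clm:one}, exactly one link $e$ joins them. Colour $H-\{v,w\}$, and remove from the lists at $v$ and $w$ the colours excluded by (C2). Each slot of $e$ loses at most $\Delta-1$ colours and keeps at least $2\Delta-1$. Every other slot loses at most $\Delta+(\Delta-2)$ colours and keeps at least $\Delta$.

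It remains to colour properly the graph on these $2\Delta$ slots in which the slots of $v$ form a clique, the slots of $w$ form a clique, and the two slots of $e$ are adjacent to all others. Its degrees are $2\Delta-1$ at the slots of $e$ and $\Delta$ elsewhere. It is 2-connected, and is neither complete nor an odd cycle. So Proposition~\ref{pro:degree} completes the colouring, a contradiction.

\begin{claim}\label{clm:three}
There is no joint.
\end{claim}
Let $v$ be a joint with neighbours $p$ and $q$. Replace the path $pvq$ by an ordinary link $e$ and colour the result. Give the slots of $vp$ and $vq$ at $v$ the colours $c_p(e)$ and $c_q(e)$. The $\Delta-2$ idle slots of $v$ can be given different colours outside $S(p)\cup S(q)$. Then (C2) for $e$ yields (C1) for $vp$ and $vq$, a contradiction.

\begin{claim}\label{clm:four}
No vertex $x$ has exactly one solid edge $xa$ and has all its links, if any, going to a single vertex $b$.
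\end{claim}
Suppose otherwise. In each extension below, the slot of $xa$ at $x$ first receives the colour $\gamma$ of the corresponding slot at $a$. If $x$ has no link, or if $b=a$, colour $H-x$. The other slots of $x$ must avoid $S(a)$, which also ensures (C2). Each has at least $(3\Delta-2)-\Delta-(\Delta-2)=\Delta$ choices when its turn comes. This exceeds the number of weak links at $x$, so the colouring extends.

Thus $x$ has a link to $b\neq a$. Let $d$ be the number of ordinary links at $x$. Delete all links at $x$ but one, replace the path $axb$ by an ordinary link, and colour the result. Then $\gamma\notin S(b)$. If $d\leq\Delta-2$, the slots of the ordinary links at $x$ can be given different colours outside $S(a)\cup S(b)$. Each remaining slot must avoid $S(a)$, the $d$ far colours, and at most $\Delta-2$ further colours at $x$. This leaves at least $\Delta-d$ choices, while there are at most $\Delta-1-d$ weak links at $x$. By Observation~\ref{obs:weak}, the colouring extends if $d\leq\Delta-3$, and also if $d=\Delta-2$ and $x$ has no weak link.

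Hence there are $\Delta-1$ links between $x$ and $b$, at most one of them weak. By Claim~\ref{clm:one}, the remaining slot of $b$ is occupied by a solid edge $ba'$. Given a colouring of $H-\{x,b\}$, let $\gamma'$ be the colour of the slot of $ba'$ at $a'$, and copy it to $b$.

\emph{Case 1: one link $e$ between $x$ and $b$ is weak.} Colour $H-\{x,b\}$. Give the slots of the $\Delta-2$ ordinary links at $b$ different colours outside $S(a')+\gamma$. This determines $S(b)-c_b(e)$. The slots of the ordinary links at $x$ must avoid $S(a)+\gamma'$ and the $\Delta-2$ colours just used. Each of these $\Delta-2$ slots has at least $\Delta-1$ colours left. So the last of them has two choices, and we can ensure (C3) for $e$. Finally, colour the slot of $e$ at $x$, avoiding $S(a)$ and the $2\Delta-4$ colours on the ordinary links. Do the same at $b$ with $S(a')$. This colours $H$.

\emph{Case 2: all links between $x$ and $b$ are ordinary.} Their $2\Delta-2$ slots must get different colours, outside $S(a)+\gamma'$ at $x$ and outside $S(a')+\gamma$ at $b$. The reduced lists have size at least $2\Delta-3$. By Hall's theorem the colouring extends unless they are all equal and have size exactly $2\Delta-3$. This cannot happen if $a=a'$, since then $\gamma'\in S(a)$. So assume that $a\neq a'$.

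Let $L$ and $L'$ be the original lists, at $x$ and at $b$, of the slots of one fixed link $xb$. If the extension fails, then $S(a)+\gamma'$ and $S(a')+\gamma$ are subsets of size $\Delta+1$ of $L$ and $L'$ respectively, and the sets $T=S(a)-\gamma$ and $T'=S(a')-\gamma'$ satisfy
\begin{equation}\label{eq:bad}
T\subseteq L,\qquad T'\subseteq L',\qquad L\setminus T=L'\setminus T'.
\end{equation}
In~\eqref{eq:bad}, each of $T,T'$ determines the other. We may therefore replace $x$ and $b$ by a weak link $aa'$ that forbids exactly the pairs satisfying~\eqref{eq:bad}. Any colouring of this smaller linked graph extends to $H$. This proves Claim~\ref{clm:four}.

\medskip
By Claim~\ref{clm:one}, $H$ has no isolated vertex. Let $H_0$ be a block containing at most one cutvertex of $H$. Let $r$ be this cutvertex, or any vertex of $H_0$ if there is none. All edges at vertices of $H_0-r$ belong to $H_0$. By Claims~\ref{clm:one} and~\ref{clm:four}, $H_0$ has at least three vertices. Then $H_0-r$ has an edge, so $H_0$ has a solid edge by Claim~\ref{clm:two}.

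By Claim~\ref{clm:three} and Lemma~\ref{lem:lobe}, $H_0$ has a bare lobe $(X,b)$ with $r\notin X$. Let $xa$ be its stem. By Claim~\ref{clm:four} there is a vertex $v\in X-x$, and by Claim~\ref{clm:one} it has $\Delta\geq3$ different neighbours in $X+b$. One of them lies in $X-x$, contrary to Claim~\ref{clm:two}.
\end{proof}

\head{Tightness:}
The following example is from~\cite{BF}. Attach $\Delta-2$ pendant edges to a vertex of degree two in $K_{2,\Delta}$. The resulting graph has maximum degree $\Delta$, and its $3\Delta-2$ edges conflict pairwise. All its cycles have length four. So $3\Delta-2$ is the exact maximum both for chordless graphs and for the smaller class considered in~\cite{Faudree}.

\section{Proof of Theorem~\ref{thm:two}}

Let $\Delta\geq3$, and put
\[
n=\lceil\Delta/2\rceil,\qquad \lambda=5\sqrt{n\ln n},\qquad s=\lceil4\lambda\rceil .
\]
We shall show that $5n+s+3$ colours suffice.

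In this section every vertex has $2n$ slots, and there are no weak links. Instead, a link $e$ may reserve some idle slots at each of its ends, called its \emph{extra slots}. No slot is reserved twice. The \emph{bunch} of $e$ at an end $v$ consists of the slot that $e$ occupies at $v$ and its extra slots at $v$. A colouring is \emph{good} if it satisfies (C1) and (C2), and if every link $e$, with its ends $u,v$ taken in either order, satisfies the following.
\begin{itemize}
\item[(C4)] $|S(u)\cap S(v)|\leq n+s$.
\item[(C5)] At most $n+s+2$ slots in the bunch of $e$ at $v$ have colours outside $S(u)$.
\end{itemize}
These two conditions will allow a link to be expanded back into a bare lobe.

\begin{lemma}\label{lem:extend}
Let $H$ be a linked graph without solid edges, let $x,b$ be two of its vertices, and let $B$ be the union of the bunches at $b$. Suppose that $b$ has been coloured from a palette of at least $5n+s+2$ colours. Let $T$ be a set of at most $2n$ colours such that $|T\cap S(b)|\leq n+s$ and at most $n+s+2$ slots of $B$ have colours outside $T$. Then the colouring extends to a good colouring of $H$ from this palette in which $S(x)\cap T=\emptyset$ and \textup{(C5)} holds with $n+s+1$ in place of $n+s+2$.
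\end{lemma}
\begin{proof}
Call $x$ and $b$ the \emph{poles}. By Proposition~\ref{pro:petersen}, partition the links into spanning subgraphs $D_1,\ldots,D_n$ of maximum degree at most two. Divide the slots into $n$ \emph{layers}, so that each vertex has two slots in each layer and the links of $D_i$ occupy slots of layer $i$. We write $S_i(v)$ for the set of two colours that $v$ receives in layer $i$.

\head{Step 1: colouring $x$.}
Choose a bijection $\sigma\mapsto\sigma'$ from the slots of $b$ to the slots of $x$ that preserves layers and matches the two slots occupied by each link $xb$. Call a slot $\sigma$ of $b$ \emph{available} if its colour is not in $T$ and at least one of the following holds:
\begin{itemize}
\item $\sigma\notin B$;
\item $\sigma$ or $\sigma'$ is an extra slot of a link between $x$ and $b$.
\end{itemize}
Let $I$ consist of $n$ available slots, or of all of them if there are fewer than $n$. For $\sigma\in I$, give $\sigma'$ the colour of $\sigma$. Give the other $2n-|I|$ slots of $x$ different colours outside $T\cup S(b)$. To see that this is possible, put $t=|T\cap S(b)|$. At least $n+s+2+t$ colours lie outside $T\cup S(b)$. Either $2n-|I|=n$, or $2n-|I|$ is the number of unavailable slots, which is at most $t+(n+s+2)$.

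Consider a link between $x$ and $b$. The slot it occupies at $b$ is unavailable, so (C2) holds. Condition (C4) holds since $|I|\leq n$. If $|I|=n$, then (C5) holds with the bound $n$. Otherwise, whenever $\sigma$ or $\sigma'$ is an extra slot of the link, the two slots have the same colour unless the colour of $\sigma$ is in $T$. So (C5) holds with the bound $t+1\leq n+s+1$. The links between the poles need no further attention.

The sets $S_i(x)\cup S_i(b)$ are pairwise disjoint. Extend them to pairwise disjoint sets $P_i$ of five colours. Layer $i$ will be coloured from $P_i$, so (C2) can be checked within each layer. Steps 2--4 describe the colouring of one layer $i$.

\head{Step 2: followers and anchors.}
We say that $v$ \emph{follows} $u$ in layer $i$ if $\{u,v\}\neq\{x,b\}$ and both slots of $v$ in this layer are extra slots of one link $vu$. We then call $v$ a \emph{follower}; it is isolated in $D_i$. The definition of availability has two consequences.
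\begin{itemize}
\item[(a)] If both poles have degree two in $D_i$, then $S_i(x)\cap S_i(b)=\emptyset$.
\item[(b)] If $S_i(x)=S_i(b)$ and one pole is a follower, then the other pole is isolated in $D_i$.
\end{itemize}
Indeed, in (a) neither slot of $b$ is available. In (b) both are available. If $b$ is the follower, this forces both slots of $x$ to be extra slots. If $x$ is the follower, each slot of $b$ is outside $B$ or is an extra slot.

Draw an arc from each follower to the vertex it follows, and call the weak components of this digraph on $V(H)$ \emph{families}. As all outdegrees are at most one, a family contains at most one non-follower, its \emph{head}. The \emph{anchor} $\hat y$ of a pole $y$ is the head of its family, if this head exists and is not a pole. Otherwise we put $\hat y=y$. Note that $y$ is a follower if $\hat y\neq y$.

A vertex that is not an anchor is \emph{trapped} if it has two links of $D_i$ going to anchors. The \emph{core} consists of the poles, the anchors and the trapped vertices. There are at most two trapped vertices, and a vertex outside the core has at most one link of $D_i$ to the core.

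\head{Step 3: colouring the core.}
We colour the core deterministically, so that (C2) holds within it and so that
\begin{itemize}
\item[(c)] any two core vertices, other than the pair $x,b$, share at most one colour in layer $i$;
\item[(d)] $S_i(\hat y)$ meets $S_i(y)$ for each pole $y$.
\end{itemize}
We begin with the anchors that are not poles. Their two colours may be placed on their two slots in either order.

Suppose that there is a pole $y$ with $\hat y\neq y$, and that the other pole $z$ has $\hat z=z$. If $S_i(y)\neq S_i(z)$, give $\hat y$ one colour from $S_i(y)\setminus S_i(z)$ and one from $P_i\setminus(S_i(y)\cup S_i(z))$. If $S_i(y)=S_i(z)$, then $z$ is isolated by (b), and we let $S_i(\hat y)$ contain exactly one colour of $S_i(y)$.

Suppose that neither anchor is a pole. If $\hat x=\hat b$, let this vertex share exactly one colour with each pole. If $\hat x\neq\hat b$, name the colours of $P_i$ as $1,\ldots,5$ so that $S_i(x)=\{1,2\}$ and one of the following rows applies.
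\[
\begin{array}{c|cc}
S_i(b)&S_i(\hat x)&S_i(\hat b)\\ \hline
\{1,2\}\text{ or }\{3,4\}&\{1,3\}&\{2,4\}\\
\{1,3\}&\{2,4\}&\{3,5\}
\end{array}
\]
Now (d) holds, and (c) and (C2) hold among the poles and anchors. It remains to colour the trapped vertices.

\emph{Case 1: the anchors are two vertices with disjoint sets.} Let $u$ be trapped, let $\alpha\neq\beta$ be the far colours of its two links, and put $R(u)=P_i\setminus\{\alpha,\beta\}$. Any two colours of $R(u)$ can be placed on the slots of $u$ so that (C2) holds. This is clear if both links go to one anchor. Otherwise each slot has just one forbidden colour in $R(u)$, and these two colours differ.

At most two of the sets of the poles and anchors are contained in $R(u)$. For if the links go to different anchors, neither anchor's set is contained in $R(u)$; and if both go to $\hat y$, then neither $S_i(\hat y)$ nor $S_i(y)$ is. So one of the three pairs in $R(u)$ differs from all these sets, and we give it to $u$. If there are two trapped vertices $u,u'$, then $|R(u)\cap R(u')|=1$, so (c) holds for them too.

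\emph{Case 2: otherwise.} Either the anchors are the poles and their sets meet, or at most one anchor is non-isolated in $D_i$ and its set meets the sets of both poles. Using (a) in the first situation, we see that there is at most one trapped vertex $u$. Condition (C2) excludes at most three colours from each slot of $u$, so $u$ can be coloured. If its links go to different anchors, these are the poles, and (c) follows from (C2). If both go to one anchor, then $S_i(u)$ is disjoint from a set that meets the sets of all poles and anchors, and again (c) follows.

\head{Step 4: four random rounds.}
The non-followers outside the core induce paths and cycles in $D_i$; a cycle may have length two. Partition each of these components into \emph{cells}: pairs of adjacent vertices, together with at most one single vertex. Assign the cells to rounds 1, 2 and 3, so that adjacent cells are in different rounds and single vertices are in round 1.

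When a cell is to be coloured, each of its vertices $v$ has at most one link of $D_i$ to a vertex already coloured. Let $f(v)$ be the far colour of this link, or a fixed colour of $P_i$ if there is no such link. Put $Q(v)=P_i-f(v)$. For a cell $\{v\}$, let $S_i(v)$ be a uniformly random pair from $Q(v)$. For a cell $\{u,v\}$, let $S_i(u)$ be a uniformly random pair from $Q(u)$, and put
\[
S_i(v)=\pi\bigl(Q(u)\setminus S_i(u)\bigr),
\]
where $\pi$ exchanges $f(u)$ and $f(v)$ and fixes all other colours. Then $S_i(v)$ is a uniformly random pair from $Q(v)$, and it is disjoint from $S_i(u)$. If a vertex $v$ of the cell has a link to a previously coloured vertex $w$, then $f(v)\in S_i(w)\setminus S_i(v)$. So $S_i(v)$ contains a colour outside $S_i(w)$, which we put on the slot of this link. Thus (C2) is maintained.

In round 4 we colour the followers that are not poles, each forming a cell by itself. The members of a family that are already coloured are its head, if any, and the poles in it. Together they use at most four colours of $P_i$. Indeed, if there are three of them, the head is the anchor of both poles and (d) applies. For each family, choose a set $Q\subseteq P_i$ of four colours containing these. Give each uncoloured member a uniformly random pair from $Q$.

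In every round, the choices for different cells, in the same layer or in different layers, are made independently, given the outcome of the earlier rounds.

\head{Step 5: concentration.}
Let $e=uv$ be a link with $\{u,v\}\neq\{x,b\}$, and put $Y_i=|S_i(u)\cap S_i(v)|$. If both $u$ and $v$ are in the core of layer $i$, then $Y_i\leq1$ by (c). Otherwise $Y_i$ is decided in one of the four rounds, and its mean, given the earlier rounds, is at most 1. For either $u,v$ form a cell and $Y_i=0$, or one of them receives each colour with probability at most $1/2$, independently of the other.

Suppose in addition that $v$ follows $u$ in layer $i$. If one of them is coloured in round 4, then both sets lie in the same $Q$, and the conditional mean of $Y_i$ is exactly 1. If neither is, then $v$ is a pole and $u=\hat v$, so $Y_i=1$ by (c) and (d).

Associate with $e$ three sets of layers: all layers, the set $J_v$ of layers in which both slots of $v$ are extra slots of $e$, and the similarly defined set $J_u$. Fix a round and the outcome of the earlier rounds. Call $e$ \emph{bad} if, for one of its three sets, the sum of those $Y_i$ in the set that are decided in this round differs from its mean by more than $\lambda$. By Proposition~\ref{pro:prob}(i), this has probability at most $6n^{-25/2}$.

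This event depends only on cells containing $u$ or $v$. These cells lie within the set consisting of $u$, $v$ and their neighbours in $H$, which has at most $4n$ vertices. So the event is mutually independent of the corresponding events for all but at most $8n^2$ links. Since $n\geq2$, we have $4\cdot6n^{-25/2}\cdot8n^2<1$. By Proposition~\ref{pro:prob}(ii), we can carry out the four rounds in turn so that no link is ever bad.

It follows that $|S(u)\cap S(v)|=\sum_iY_i\leq n+4\lambda\leq n+s$, which is (C4). Also, $\sum_{i\in J_v}Y_i\geq|J_v|-\lambda$. Hence at most $|J_v|+\lambda$ slots of $v$ in the layers of $J_v$ have colours outside $S(u)$. Each other layer contains at most one extra slot of $e$ at $v$. Counting the occupied slot as well, we obtain (C5) with the bound $n+\lambda+1\leq n+s+1$.
\end{proof}

\begin{theorem}\label{thm:good}
Let $H$ be a 2-connected chordless linked graph without joints, which has at least three vertices or has no solid edge. For any choice of extra slots, $H$ has a good colouring with $5n+s+3$ colours.
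\end{theorem}
\begin{proof}
We use induction on $|V(H)|$. If there is no solid edge, choose two vertices $x,b$, colour $b$ arbitrarily, and apply Lemma~\ref{lem:extend} with $T$ a set of $n$ colours from $S(b)$.

Otherwise, Lemma~\ref{lem:lobe} gives a bare lobe $(X,b)$, with stem $xa$. Let $B$ be the union of the bunches at $b$ of the links from $X$ to $b$. It is nonempty because $H-a$ is connected. Let $H^*$ be $H-X$ with a new link $e=ab$. At $a$, this link occupies the slot of the stem and has no extra slots. At $b$, it occupies one slot of $B$ and has bunch $B$.

By Proposition~\ref{pro:split}(ii), $H^*$ is 2-connected and chordless, and it clearly has no joints. Suppose that $V(H^*)=\{a,b\}$ and that $H^*$ has a solid edge. By Proposition~\ref{pro:split}(i), this edge has no parallel edge in $H$. Then $a$ is a joint of $H$, which is impossible. So the induction hypothesis gives a good colouring of $H^*$.

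Put $\gamma=c_a(e)$ and $T=S(a)-\gamma$. By (C2), $\gamma\notin S(b)$. By (C4) and (C5) for $e$, Lemma~\ref{lem:extend} applies to $H[X+b]$, the poles $x,b$ and the set $T$, with $\gamma$ removed from the palette. After applying it, recolour the slot of the stem at $x$ with $\gamma$. Now $S(x)\cap S(a)=\{\gamma\}$, so the stem satisfies (C1). No other slot in $X+b$ has colour $\gamma$. Hence (C2) and (C4) are preserved, and each count in (C5) increases by at most one. As the colours outside $X$ have not changed, the colouring of $H$ is good.
\end{proof}

Now let $G$ be minimally 2-connected, with maximum degree $\Delta\geq3$. Form a linked graph $H$ on the vertices of degree at least three in $G$. The edges of $G$ between these vertices are solid. Each path between them that has inner vertices, all of degree two, becomes a link. Then $H$ is 2-connected and chordless, and has minimum degree at least three. In particular, it has no joints, and it has no solid edge if it has only two vertices. Apply Theorem~\ref{thm:good} with no extra slots, and give each edge of $G$ at a vertex $v\in V(H)$ the colour of the corresponding slot of $v$.

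Two coloured edges with a common end have different colours: they use slots of one vertex, or the two slots of one link. Suppose that two disjoint coloured edges are joined by an edge $pq$. If $p,q\in V(H)$, their colours differ by (C1). If only $p\in V(H)$, then one colour lies in $S(p)$ and the other is the far colour of a link at $p$, so they differ by (C2). If $p,q\notin V(H)$, the edges use the two slots of one link, and (C2) applies again.

Each uncoloured edge has two ends of degree two, and so conflicts with at most $2\Delta$ edges. These edges can therefore be coloured greedily. We conclude that
\[
\chi'_s(G)\leq5n+s+3=\tfrac52\Delta+O\bigl(\sqrt{\Delta\ln\Delta}\bigr).
\]

\head{Tightness:}
Take vertices $v_1,\ldots,v_5,w$ and the four edges $v_2v_3$, $v_4v_5$, $v_5v_1$ and $wv_2$. Using new middle vertices, add the following paths of length two:
\begin{itemize}
\item $\Delta-2$ paths between $v_1$ and $v_2$;
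\item $\Delta-1$ paths between $v_3$ and $v_4$;
\item $\Delta-2$ paths between $v_5$ and $w$.
\end{itemize}
The resulting graph $G$ is 2-connected and has maximum degree $\Delta$. A chord has no end of degree two, so only the first four edges could be chords. After deleting $v_2v_3$, $v_4v_5$, $v_5v_1$ or $wv_2$, the ends of the deleted edge are separated by $v_4$, $v_3$, $v_2$ or $v_5$, respectively. Hence $G$ is chordless, and so minimally 2-connected.

For $j\in\{2,5\}$, let $E_j$ be the set of all edges at $v_j$. For $j\in\{1,3,4\}$, let $E_j$ be the set of edges at $v_j$ that lie on the added paths. These five sets are disjoint, and they contain
\[
(\Delta-2)+\Delta+(\Delta-1)+(\Delta-1)+\Delta=5\Delta-4
\]
edges in all. Any two edges of $E_j\cup E_{j+1}$ conflict, with indices taken modulo 5. As a 5-cycle has no independent set of size three, a colour appears on at most two of these edges. Thus $\chi'_s(G)\geq\lceil5\Delta/2\rceil-2$. This completes the proof of Theorem~\ref{thm:two}.

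\section{Conclusion}

For every $\Delta\geq3$, the largest strong chromatic index of a chordless graph of maximum degree $\Delta$ is exactly $3\Delta-2$, with or without lists. For minimally 2-connected graphs we have determined the maximum only asymptotically. The error term in Theorem~\ref{thm:two} comes from the concentration step in Lemma~\ref{lem:extend}, and we have not been able to replace it by a constant.

\head{Question.}
Is there a constant $c$ such that $\chi'_s(G)\leq\frac52\Delta+c$ for all minimally 2-connected graphs $G$ of maximum degree $\Delta$?

\appendix
\section{Proof of Proposition~\ref{pro:split}}

(i) Let $e=uv$. As $H$ is 2-connected and has at least three vertices, it contains a $u$--$v$ path of length at least two. This path and an edge parallel to $e$ would be two internally disjoint $u$--$v$ paths in $H-e$, contrary to chordlessness. So $u$ and $v$ are nonadjacent in $H-e$, and by Menger's theorem some vertex $w$ separates them there. Since $H-w$ is connected, $H-e-w$ has exactly two components, one containing $u$ and the other $v$.

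(ii) The connected multigraph $H-x$ contains an $a$--$b$ path, and this path avoids $X$. Likewise, $H-a$ contains an $x$--$b$ path, and this path lies in $X+b$. Extending these paths by the stem shows that each of the two linked graphs arises from a subgraph of $H$ by replacing a path with a link. So both are chordless by Observation~\ref{obs:replace}.

Let $H'$ be either of them. If a path of $H$ between two vertices of $H'$ leaves $V(H')$, it does so along a single subpath joining the ends of the new link. Replacing this subpath by the link gives a path of $H'$ that uses no new vertices. Hence $H'$ is connected, and $H'-w$ is connected for every vertex $w$, because the same is true of $H$. \qed

\end{document}
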